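\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hmu}{\hat\mu}

\title{A short proof of the root finding bounds for degree centrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a network grow by the addition of vertices with $m\ge1$ edges each, the endpoints being chosen with probability proportional to a function $f$ of the degree. In the persistent regime $\sum_k f(k)^{-2}<\infty$, Banerjee and Huang bounded the number of top degree vertices needed to capture the root with probability $1-\ep$. They treated linear $f$, general trees and general non-tree networks separately. We give one short argument for all three cases, which uses no limit theory of branching processes. It gives the exact exponent of $\ep^{-1}$ for every $m$ and, under a Malthusian condition, the exact order. The same estimates yield a short proof of their theorem on the non-persistent regime.
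\end{abstract}

\section{Introduction}

Suppose that we see a large network, grown one vertex at a time, with its labels erased. How many candidates must we name to be fairly sure that the first vertex is among them? The cheapest method is to name the vertices of largest degree. Banerjee and Huang \cite{BH} analyzed this method for general attachment functions. The aim of this article is to prove their results more simply.

\subsection{Model definition}

Fix an integer $m\ge1$ and a function $f:\mathbb N\to(0,\infty)$. The graph $\GG_1$ consists of the root $v_0$ and a vertex $v_1$, joined by $m$ edges. To obtain $\GG_{n+1}$ from $\GG_n$, add a vertex $v_{n+1}$ and attach its $m$ edges one after another. Each edge goes to a vertex among $v_0,\dots,v_n$, chosen with probability proportional to $f$ of its current degree.

\subsection{Persistence and root finding algorithms}

Bubeck, Devroye and Lugosi \cite{BDL} constructed confidence sets for the root, of size independent of $n$, in uniform and linear attachment trees. Banerjee and Bhamidi \cite{BB22} did so for general attachment trees using Jordan centrality. In \cite{BB21}, following Dereich and M\"orters \cite{DM}, they showed under regularity conditions that the top degree vertices eventually stop changing exactly when $\sum_kf(k)^{-2}<\infty$. Iyer \cite{Iyer} gave a largely self-contained proof that a persistent hub exists in trees, by exponential moments of waiting times. That proof is close in spirit to ours, although it does not address the size of confidence sets. For the Barab\'asi--Albert tree, Contat et al.\ \cite{CCLLR} found smaller sets by using adjacency as well as degree.

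The bounds for degree centrality studied here are those of \cite{BH}, and we know of no other proof of them. The proof there uses martingale deviation bounds from \cite{BB21}, the almost sure limit of a branching process, a distributional equation and a rate of convergence for that limit, and a separate coupling for linear $f$.

\subsection{Our contribution}

We replace these ingredients by two observations. First, the discounted number of future births is comparable to $ne^{-\lambda\tau_n}$, where $\tau_n$ is the birth time of $v_n$ and $\lambda$ is the growth rate. It is also within a bounded error of a martingale. This determines the order of $e^{-\lambda\tau_n}$ for every $m$, although the model is not a branching process when $m>1$. Second, a slow root delays everybody else, so Harris' inequality separates the root from its competitors at no cost. The resulting bounds are sharper than those of \cite{BH}.

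Several ideas are borrowed. The embedding is that of Athreya and Karlin \cite{AK} (see also \cite{RTV}), in the collapsed form introduced in \cite{BH}. For $m=1$ the martingale is Nerman's \cite{Ner}, and $L^p$ bounds for branching processes appear in \cite{MR}. Tracking degrees by centered waiting times follows \cite{DM,BB21,Iyer}. Lower bounds obtained by delaying the root are used in \cite{BDL,BH}. The generation count \eqref{gen} is Kingman's \cite{Kin}. Lemma \ref{age} reproves an estimate of \cite{BH}, whose threshold was found in \cite{BB21}.

\medskip\noindent\textbf{Notation.} Positive constants $c,C$ may change between occurrences. They may depend on $f$, $m$ and fixed parameters such as $p$ and $\theta$, but not on $n$, $K$ or $\ep$. We write $a\asymp b$ for $cb\le a\le Cb$.

\subsection{Assumptions on attachment functions}

We always assume the following.

\medskip\noindent
(A1) $f(k)\to\infty$, and $f(k)\le C_fk$ for all $k\ge m$.

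\medskip\noindent
Let $f_*=\min_{k\ge m}f(k)$, and let $\nu$ be the number of $k\ge m$ with $f(k)=f_*$. For $\theta>0$ put
\[
\hmu(\theta)=\sum_{k\ge m}\prod_{j=m}^k\frac{f(j)}{\theta+f(j)},\qquad
\lambda=\inf\{\theta>0:\hmu(\theta)\le m\}.
\]
Some statements need a second assumption.

\medskip\noindent
(A2) $\hmu(\theta)<\infty$ for some $\theta\in(0,\lambda)$.

\medskip\noindent
For $m=1$, this is Assumption (A2) of \cite{BH}, and $\lambda$ is the Malthusian rate $\lambda^*$ used there. Their further assumption (A3) will not be needed.

\begin{lemma}\label{mu}
(i) If $f(k)=a(k+\beta)$ with $a>0$ and $\beta\ge0$, then $\lambda=a(2+\beta/m)$ and (A2) holds.

(ii) If $f(k)\le C_0k^\alpha$ with $0<\alpha<1$, then $\hmu(\theta)\le C\theta^{-1/(1-\alpha)}$ for $\theta\le1$, and (A2) holds.

(iii) In general, $f_*/m<\lambda\le2C_f$ and $\hmu(\lambda)\le m$. Under (A2), $\hmu(\lambda)=m$.
\end{lemma}

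\begin{proof}
Let $\pi_k$ be the $k$-th product in $\hmu(\theta)$, with $\pi_{m-1}=1$. In case (i), for $\theta>a$, we have $\pi_k=O(k^{-\theta/a})$ and $(\theta-a)\pi_k=f(k)\pi_{k-1}-f(k+1)\pi_k$. Summing gives $\hmu(\theta)=f(m)/(\theta-a)$. In case (ii), $\pi_k\le\exp(-\theta\sum_{j=m}^k(1+f(j))^{-1})\le\exp(-c\theta k^{1-\alpha})$, and we compare the sum with an integral.

For (iii), note that $\hmu$ increases with $f$. Comparison with $C_fk$ gives $\lambda\le2C_f$, and comparison with the constant $f_*$ gives $\hmu(\theta)>f_*/\theta$. Monotone convergence gives $\hmu(\lambda)\le m$, so $\lambda>f_*/m$. Under (A2), $\hmu$ is continuous at $\lambda$.
\end{proof}

\section{Main results}

\begin{definition}
Let $H_K(\GG_n)$ consist of $K$ vertices of largest degree in $\GG_n$, under any rule for ties (all vertices, if there are fewer than $K$). The \emph{budget} $K_\Psi(\ep)$ of degree centrality is the least $K\ge1$ such that $\liminf_nP(v_0\in H_K(\GG_n))\ge1-\ep$.
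\end{definition}

\subsection{The persistent regime}

\begin{theorem}\label{main}
Assume (A1) and $\sum_kf(k)^{-2}<\infty$. The following bounds hold for all $\ep\in(0,1)$.

(i) Under (A2),
\[
K_\Psi(\ep)\asymp\left(\frac{(\log(e/\ep))^{\nu-1}}{\ep}\right)^{\lambda/f_*}.
\]

(ii) With or without (A2), for every $\delta>0$,
\[
c_\delta\,\ep^{-\lambda/f_*+\delta}\le K_\Psi(\ep)\le C_\delta\,\ep^{-\lambda/f_*-\delta}.
\]
\end{theorem}

This contains both theorems of \cite{BH} on the persistent regime.

\begin{corollary}\label{cor}
Assume (A1) and $\sum_kf(k)^{-2}<\infty$, and let $\delta\in(0,1)$. For all $\ep\in(0,1)$:

(a) If $f(k)=k+\beta$ with $\beta\ge0$, then $K_\Psi(\ep)\asymp\ep^{-\frac{2m+\beta}{m(m+\beta)}}$.

(b) If $m=1$ and (A2) holds, then $c\,\ep^{-\frac{\lambda}{f_*}}\le K_\Psi(\ep)\le C_\delta\,\ep^{-\frac{\lambda}{(1-\delta)f_*}}$.

(c) If $m>1$, then $c\,\ep^{-\frac{f_*}{mf(m)}}\le K_\Psi(\ep)\le C_\delta\,\ep^{-\frac{2C_f}{(1-\delta)f_*}}$.
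\end{corollary}

\begin{proof}
Parts (a) and (b) follow from Theorem \ref{main}(i). In (a) we have $\nu=1$, $f_*=m+\beta$ and $\lambda=2+\beta/m$. Part (c) follows from Theorem \ref{main}(ii), since Lemma \ref{mu}(iii) gives
\[
\frac{f_*}{mf(m)}\le\frac1m<\frac{\lambda}{f_*}\le\frac{2C_f}{f_*}.\qedhere
\]
\end{proof}

\begin{remark}
In \cite{BH}, the upper bound in (a) has an extra factor $\exp\sqrt{C\log(1/\ep)}$, and the exponent in case (c) is left undetermined. Our upper bounds also hold in a stronger sense: with probability at least $1-\ep$, the root lies in $H_K(\GG_n)$ for all $n$ simultaneously.
\end{remark}

\subsection{The non-persistent regime}

Let $m=1$. Let $\KK$ be the piecewise linear function determined by
\[
\KK\Big(\sum_{j\le k}f(j)^{-1}\Big)=\sum_{j\le k}f(j)^{-2},\qquad k\ge0.
\]
Let $h(s)$ be the height at time $s$ of the family tree of one individual in the branching process of Section \ref{emb}. As in \cite{BH}, let $c_1$ be any constant with $P(h(s)\ge c_1s)\le e^{-s}$ for all large $s$; we check in Section \ref{non} that one exists. Write $B_n(v,r)$ for the ball of radius $r$ about $v$ in $\GG_n$, and let $v_{\max}(n)$ be any vertex of maximal degree.

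\begin{theorem}\label{nonp}
Let $m=1$, $f(k)\to\infty$ and $f(k)\le C_0k^\alpha$ for some $\alpha\in(0,1/2]$. Put
\[
r_n=c_1\lambda\,\KK\Big(\frac{\log n}{\lambda}\Big),\qquad
b_n=\exp\Big(\frac{8r_n}{1-\alpha}\log\frac{\log n}{2\lambda r_n}\Big).
\]
There are $C,C'>0$ such that, for $\ep\in(0,1)$ and $n\ge\exp\big(\lambda\KK^{-1}(\log(C/\ep)/C')\big)$,
\[
P\big(v_0\in B_n(v_{\max}(n),r_n),\ |B_n(v_{\max}(n),r_n)|\le b_n\big)\ge1-\ep.
\]
\end{theorem}

This is the remaining theorem of \cite{BH}, without its two continuity assumptions on $\KK$.

\subsection{Outline of proof techniques}

Section \ref{emb} shows that $v_i$ is born at time about $\lambda^{-1}\log i$. Section \ref{mar} shows that, in the persistent regime, each vertex stays within a finite random time of the average schedule for gaining edges. A root that is late by $t$ is therefore overtaken by about $e^{\lambda t}$ vertices. The probability of such a delay is of order $t^{\nu-1}e^{-f_*t}$. Section \ref{per} turns this into Theorem \ref{main}. Section \ref{non} proves Theorem \ref{nonp} and is not needed for Theorem \ref{main}.

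Besides elementary probability and the inequalities of Doob and Paley--Zygmund, we use two classical facts.
\begin{itemize}
\item \emph{Burkholder's inequality} \cite{Bur}, combined with Minkowski's: martingale differences $D_i$ satisfy $\|\sum_iD_i\|_p^2\le C_p\sum_i\|D_i\|_p^2$ for $p\ge2$.
\item \emph{Harris' inequality} \cite{Har,EPW}: if $A$ is an increasing event and $B$ a decreasing event of countably many independent real random variables, then $P(A\cap B)\le P(A)P(B)$.
\end{itemize}

\section{Branching process embedding}\label{emb}

Let $E_{i,j}$, for $i\ge0$ and $j\ge m$, be independent exponential variables of mean one. We call $(E_{i,j})_j$ the \emph{clock} of $v_i$, and set
\[
S_i(k)=\sum_{j=m}^k\frac{E_{i,j}}{f(j)},\qquad k\ge m-1.
\]
Vertex $v_i$ is born at time $\tau_i$ with degree $m$. For each $k\ge m$ it \emph{rings} at time $\tau_i+S_i(k)$, and its degree then rises from $k$ to $k+1$. Here $\tau_0=\tau_1=0$ and, for $n\ge1$,
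\begin{equation}\label{tau}
\tau_{n+1}=\text{the $(mn)$-th smallest of the numbers }\tau_i+S_i(k),\quad 0\le i\le n,\ k\ge m.
\end{equation}
Thus exactly $m$ rings occur in $(\tau_n,\tau_{n+1}]$, and we join $v_{n+1}$ to the vertices that produced them. By lack of memory, each ring comes from a vertex chosen with probability proportional to $f$ of its degree. So the graphs at the times $\tau_n$ have the law of $(\GG_n)$.

Induction in \eqref{tau} shows that $\tau_n$ depends only on the clocks of $v_0,\dots,v_{n-1}$. It also shows that $\tau_n$ is nondecreasing in every $E_{i,j}$ and nonincreasing in $f$. Let $\tau_n^\circ$ be the birth times when the root is \emph{frozen}, that is, when all $E_{0,j}$ are replaced by $\infty$. Then $\tau_n\le\tau_n^\circ$, and $(\tau_n^\circ)$ is independent of the clock of the root.

\subsection{Asymptotics for birth times}

For $\theta>0$, the variables $A_i(\theta)=\sum_{k\ge m}e^{-\theta S_i(k)}$ are i.i.d.\ with mean $\hmu(\theta)$.

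\begin{lemma}\label{early}
Let $\theta>\lambda$, or let $\theta=\lambda$ and assume (A2). Then for every $p\ge2$ we have $\|A_0(\theta)\|_p<\infty$, and
\[
\|e^{-\theta\tau_n}\|_p\le C/n,\qquad n\ge1.
\]
In particular, $\tau_n\to\infty$ almost surely.
\end{lemma}

\begin{proof}
In both cases $\hmu(\theta)\le m$, and $\hmu(\theta')<\infty$ for some $\theta'\in(0,\theta)$. For small $x>0$ we have $(1+p\theta x)^{1/p}\ge1+\theta'x$. Since $f(j)\to\infty$,
\[
\|A_0(\theta)\|_p\le\sum_{k\ge m}\prod_{j=m}^k\Big(1+\frac{p\theta}{f(j)}\Big)^{-1/p}\le C\hmu(\theta')<\infty.
\]

Write $w_i=e^{-\theta\tau_i}$ and $A_i=A_i(\theta)$. As $w_i$ depends only on earlier clocks,
\[
M_n=\sum_{i=1}^nw_i\big(A_i-\hmu(\theta)\big)
\]
is a martingale. By Burkholder's inequality, $\|M_n\|_p^2\le Cs_n$, where $s_n=\sum_{i=1}^n\|w_i\|_p^2\ge1$.

Give a ring at time $s$ the weight $e^{-\theta s}$. Let $Q_n$ be the total weight of the rings of $v_0,\dots,v_n$ that occur after $\tau_n$. All the rings of these vertices together weigh $\sum_{i=0}^nw_iA_i$. Those up to time $\tau_n$ weigh at least $m\sum_{i=2}^nw_i$, because $m$ of them lie in each interval $(\tau_{i-1},\tau_i]$. Hence
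\[
0\le Q_n\le A_0+m+M_n.
\]
On the other hand, given the history up to time $\tau_n$, each of $v_0,\dots,v_n$ next rings after an exponential time of rate at least $f_*$. The conditional mean of $Q_n$ is therefore at least $nw_nf_*/(f_*+\theta)$. By Jensen's inequality,
\begin{equation}\label{boot}
n^2\|w_n\|_p^2\le C\|Q_n\|_p^2\le Cs_n.
\end{equation}
For $n\ge2$ we have $s_n\le s_{n-1}+1\le2s_{n-1}$, so \eqref{boot} gives $s_n\le(1+2C/n^2)s_{n-1}$. Thus $(s_n)$ is bounded, and \eqref{boot} proves the lemma.
\end{proof}

\begin{lemma}\label{late}
Let $0<\theta<\lambda$, or let $\theta=\lambda$ and assume (A2). Then
\[
P\big(\tau_n^\circ\le\theta^{-1}\log n+C\big)\ge c,\qquad n\ge1.
\]
\end{lemma}

\begin{proof}
First let $\theta=\lambda$, so that $\hmu(\theta)=m$. Define $w_i$, $M_n$ and $Q_n$ as above, but with the root frozen. The rings up to time $\tau_n^\circ$ weigh at most $m\sum_{i=1}^{n-1}w_i$, so $Q_n\ge M_n$.

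Freezing only decreases the $w_i$, so $(M_n)$ is bounded in $L^2$ by Lemma \ref{early}. Also $EM_n^+\ge EM_1^+=E(A_1-m)^+>0$. The Paley--Zygmund inequality gives $P(Q_n\ge c)\ge c$ for all $n$.

Now take $\theta'\in(0,\lambda)$ with $\hmu(\theta')<\infty$. Every ring counted by $Q_n$ comes after $\tau_n^\circ$, so
\[
Q_n\le e^{-(\lambda-\theta')\tau_n^\circ}V_n,\qquad\text{where }V_n=\sum_{i=1}^ne^{-\theta'\tau_i^\circ}A_i(\theta').
\]
By Lemma \ref{early} and Jensen's inequality, $EV_n\le C\sum_{i\le n}i^{-\theta'/\lambda}\le Cn^{1-\theta'/\lambda}$. By Markov's inequality, with a large enough $C$, the events $Q_n\ge c$ and $V_n\le Cn^{1-\theta'/\lambda}$ hold together with probability at least $c/2$. They imply $(ne^{-\lambda\tau_n^\circ})^{1-\theta'/\lambda}\ge c/C$, as required.

If $\theta<\lambda$, replace $f(k)$ by $\min(f(k),L\sqrt k)$, which can only delay births. The new function satisfies (A2) by Lemma \ref{mu}(ii). For large $L$ it still has $\hmu(\theta)>m$, by monotone convergence, so its growth rate exceeds $\theta$. Apply the first case to it.
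\end{proof}

\section{Martingales tracking degrees}\label{mar}

The \emph{delay} $X_i(k)=S_i(k)-ES_i(k)$, $k\ge m-1$, is a martingale in $k$ started from $0$. In this section and the next, assume $\sum_kf(k)^{-2}<\infty$. Then $X_i(k)$ converges almost surely and in $L^2$ to a centered limit $X_i(\infty)$. Put
\[
Y_i=\sup_k\big(-X_i(k)\big),\qquad Z=\sup_kX_0(k),\qquad q(t)=(1+t^+)^{\nu-1}e^{-f_*t}.
\]
Note that $Y_i,Z\ge0$ and that
\begin{equation}\label{q}
q(t-x)\le e^{f_*x}q(t),\qquad t\in\mathbb R,\ x\ge0.
\end{equation}

\begin{lemma}\label{delay}
We have $Ee^{sY_i}<\infty$ for every $s>0$. Moreover, $P(Z>t)\le Cq(t)$ for all real $t$, and $P(X_0(\infty)>t)\ge cq(t)$ for $t\ge0$.
\end{lemma}

\begin{proof}
For fixed real $s$ and all $j$ with $f(j)>s$,
\[
\log Ee^{s(E_{i,j}-1)/f(j)}=-\frac{s}{f(j)}-\log\Big(1-\frac{s}{f(j)}\Big)=O\big(f(j)^{-2}\big).
\]
Hence $\sup_kEe^{-sX_i(k)}<\infty$ for $s>0$. Doob's $L^2$ inequality for the submartingale $e^{-sX_i(k)/2}$ gives the first claim.

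Let $X'(k)$ be $X_0(k)$ with the $\nu$ terms having $f(j)=f_*$ removed, and let $Z'=\sup_kX'(k)$. The same argument gives $Ee^{f_*Z'}<\infty$. The sum $\Gamma$ of the $\nu$ removed waiting times is independent of $X'$ and has the Gamma law with shape $\nu$ and rate $f_*$. So $P(\Gamma>t)\le Cq(t)$ for all $t$, and $P(\Gamma>t)\ge cq(t)$ for $t\ge0$. Since $Z\le\Gamma+Z'$ and $X_0(\infty)=\Gamma-\nu/f_*+X'(\infty)$, we obtain from \eqref{q}
\begin{align*}
P(Z>t)&\le C\,Eq(t-Z')\le Cq(t)\,Ee^{f_*Z'},\\
P(X_0(\infty)>t)&\ge P(X'(\infty)\ge0)\,P(\Gamma>t+\nu/f_*)\ge cq(t).\qedhere
\end{align*}
\end{proof}

\section{Persistent regime: Proof of Theorem \ref{main}}\label{per}

\subsection{Lower bound}

\begin{lemma}\label{lower}
Let $\theta$ be as in Lemma \ref{late}, let $K$ be large, and put $t=\theta^{-1}\log K$. With probability at least $cq(t)$, there are $K$ vertices whose degrees in $\GG_n$ strictly exceed that of $v_0$ for all large $n$.
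\end{lemma}

\begin{proof}
Let $\rho=P(X_1(\infty)\le0)>0$ and $N=\lceil2K/\rho\rceil$. Consider the event that $\tau_N^\circ\le t+C$ and that at least $K$ of $X_1(\infty),\dots,X_N(\infty)$ are nonpositive. For suitable $C$, it has probability at least $c$, by Lemma \ref{late} and the law of large numbers. It is independent of the event $X_0(\infty)>t+C$. By Lemma \ref{delay} and \eqref{q}, both occur with probability at least $cq(t)$.

In that case, each of these $K$ indices $i$ has $\tau_i\le\tau_N^\circ\le t+C$, and so
\[
\lim_{k\to\infty}\big(S_0(k-1)-\tau_i-S_i(k)\big)=X_0(\infty)-\tau_i-X_i(\infty)>0.
\]
Thus, for all large $k$, vertex $v_i$ reaches degree $k+1$ before the root reaches degree $k$. The degree of the root in $\GG_n$ tends to infinity because $\tau_n\to\infty$, and the claim follows.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{upper}
Let $\theta$ be as in Lemma \ref{early}, let $K\ge1$, and put $t=\theta^{-1}\log K$. Then
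\[
P\big(v_0\notin H_K(\GG_n)\text{ for some }n\big)\le Cq(t).
\]
\end{lemma}

\begin{proof}
Suppose that in $\GG_n$ the root has degree $k$ and $v_i$ has degree at least $k$. Then $\tau_i+S_i(k-1)\le\tau_n<S_0(k)$. Subtracting $ES_0(k-1)$ gives $\tau_i-Y_i\le Z+1/f_*$. So it suffices to bound $P(N(Z)\ge K)$, where
\[
N(s)=\#\{i\ge1:\tau_i-Y_i\le s+1/f_*\}.
\]

Fix $p\ge2$ with $p\theta>f_*$. Since $\tau_i$ and $Y_i$ are independent, Lemmas \ref{early} and \ref{delay} give
\[
P(\tau_i-Y_i\le s+1/f_*)\le Ce^{2p\theta s}\,Ee^{-2p\theta\tau_i}\,Ee^{2p\theta Y_i}\le C(e^{\theta s}/i)^{2p}.
\]
By Minkowski's inequality, for $s\ge0$,
\[
\|N(s)\|_p\le\sum_{i\ge1}\min\{1,C(e^{\theta s}/i)^2\}\le Ce^{\theta s}.
\]
As $K=e^{\theta t}$, it follows that $P(N(t-j)\ge K)\le Ce^{-p\theta j}$ for $0\le j\le t$.

Now $Z$ is nondecreasing in the variables $E_{i,j}$, while $N(s)$ is nonincreasing in them. Split according to the value $j$ of $\lfloor t-Z\rfloor$, and apply Harris' inequality, Lemma \ref{delay} and \eqref{q}:
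\begin{align*}
P(N(Z)\ge K)&\le P(Z>t)+\sum_{0\le j\le t}P(Z>t-j-1)\,P(N(t-j)\ge K)\\
&\le Cq(t)\Big(1+\sum_{j\ge0}e^{(f_*-p\theta)j}\Big)\le Cq(t).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $L_\theta(\ep)=(\ep^{-1}(\log(e/\ep))^{\nu-1})^{\theta/f_*}$. If $K=\lceil aL_\theta(\ep)\rceil$ with $a>0$ fixed, then
\[
\frac{q(\theta^{-1}\log K)}{\ep}\longrightarrow f_*^{1-\nu}a^{-f_*/\theta}\qquad\text{as }\ep\to0.
\]
With $a$ large, Lemma \ref{upper} gives $K_\Psi(\ep)\le CL_\theta(\ep)$ for small $\ep$. With $a$ small, Lemma \ref{lower} and Fatou's lemma rule out every budget up to $K$, so $K_\Psi(\ep)\ge cL_\theta(\ep)$ for small $\ep$. Both bounds extend to all $\ep\in(0,1)$, since $K_\Psi$ is nonincreasing and at least $1$. For (i), take $\theta=\lambda$ in both bounds. For (ii), take $\theta$ slightly above $\lambda$ in the first and slightly below $\lambda$ in the second.
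\end{proof}

\section{Non-persistent regime: Proof of Theorem \ref{nonp}}\label{non}

We now work under the hypotheses of Theorem \ref{nonp}. Assumption (A2) holds by Lemma \ref{mu}(ii). As $m=1$, each ring produces a child, and the families of $v_0$ and $v_1$ are independent copies of one branching process. In either family, the sum of $e^{-\theta\tau_i}$ over generation $d$ has mean $\hmu(\theta)^d$, by the branching property. Hence
\begin{equation}\label{gen}
E\,\#\{\text{members of generation $d$ born by time }s\}\le e^{\theta s}\hmu(\theta)^d.
\end{equation}
Since $\hmu(2\lambda)<1$, this shows that $c_1=(2\lambda+1)/\log(1/\hmu(2\lambda))$ is a valid choice.

\begin{lemma}\label{conc}
For $n\ge1$ and $x\ge0$, we have $P(|\tau_n-\lambda^{-1}\log n|>x)\le Ce^{-cx}$.
\end{lemma}

\begin{proof}
The lower tail follows from Lemma \ref{early} and Markov's inequality. For the upper tail, call a child of $v_0$ \emph{good} if its family has at least $n$ members by age $\lambda^{-1}\log n+C$. The family of $v_1$ reaches size $n$ at time $\tau_n^\circ$. So by Lemma \ref{late}, each child is good with probability at least $c$, independently of the other children and of the clock of $v_0$. The birth time $\sigma$ of the first good child is therefore dominated by an exponential variable of rate $cf_*$. Finally, $\tau_n\le\sigma+\lambda^{-1}\log n+C$.
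\end{proof}

From now on, write $t=\lambda^{-1}\log n$ and $\kappa=\KK(t)$, and let $n\to\infty$. We have $\kappa\to\infty$, since $\sum_kf(k)^{-2}=\infty$. The slopes of $\KK$ are the numbers $1/f(k)$, which tend to $0$. Hence $\kappa=o(t)$ and $\KK(t+O(\kappa))=(1+o(1))\kappa$. Call an event \emph{likely} if it fails with probability at most $Ce^{-c\kappa}$.

\begin{lemma}\label{age}
For fixed $u\in(\lambda/2,\lambda)$, it is likely that every vertex of maximal degree in $\GG_n$ is born by time $u\kappa$.
\end{lemma}

\begin{proof}
Let $\theta=\sqrt{2\lambda u}$. Then $\theta>\lambda$ and $0<\theta-u<\lambda/2$. Fix $a\in(\theta-u,\lambda/2)$, and then fix a small $\eta>0$. By Lemma \ref{conc}, it is likely that $|\tau_n-t|\le\eta\kappa$.

Let $k$ be the least integer with $ES_0(k)\ge t+a\kappa$, and abbreviate $X_i=X_i(k)$. Then $ES_0(k)=t+a\kappa+o(1)$ and $\operatorname{Var}X_i=\KK(ES_0(k))=(1+o(1))\kappa$. So for fixed $s>0$,
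\begin{equation}\label{mgf}
\log Ee^{-sX_i}=\sum_{j\le k}\Big(\frac{s}{f(j)}-\log\Big(1+\frac{s}{f(j)}\Big)\Big)=\Big(\frac{s^2}{2}+o(1)\Big)\kappa.
\end{equation}
It suffices to show that the following two events are likely.

\medskip\noindent\emph{Some vertex has degree above $k$ at time $t-\eta\kappa$.}
Tilt the law of the clock of $v_1$ by $e^{-\lambda X_1}$. The waiting times remain independent and exponential, with rates $f(j)+\lambda$. Under this law, $X_1$ has mean $-(\lambda+o(1))\kappa$ and variance $O(\kappa)$, so $|X_1+\lambda\kappa|\le\eta\kappa$ with probability tending to $1$. Undoing the tilt with \eqref{mgf} gives
\[
P\big(X_1\le-(\lambda-\eta)\kappa\big)\ge\exp\big(-(\lambda^2/2+\lambda\eta+o(1))\kappa\big).
\]
Let $N=\lceil\exp((\lambda^2/2+2\lambda\eta)\kappa)\rceil$. By independence, it is likely that $X_i\le-(\lambda-\eta)\kappa$ for some $1\le i\le N$. By Lemma \ref{conc}, it is likely that $\tau_N\le(\lambda/2+3\eta)\kappa$. For such an $i$, provided $5\eta<\lambda/2-a$ and $n$ is large,
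\[
\tau_i+S_i(k)\le t+(a-\lambda/2+4\eta)\kappa+o(1)\le t-\eta\kappa.
\]

\medskip\noindent\emph{No vertex born after $u\kappa$ has degree above $k$ at time $t+\eta\kappa$.}
Such a vertex $v_i$ would satisfy $\tau_i+X_i\le(\eta-a)\kappa$. If $\eta<\theta-\lambda$, it would follow that
\[
\exp\Big(\theta\big((\eta-a)\kappa-\tau_i-X_i\big)+(\theta-\lambda-\eta)(\tau_i-u\kappa)\Big)\ge1.
\]
Take expectations and sum over $i\ge1$, using the independence of $\tau_i$ and $X_i$, the estimate \eqref{mgf} and the identity $\theta^2=2\lambda u$. The probability that such a vertex exists is at most
\[
\exp\Big(\big(\theta(\theta-u-a)+\eta(\theta+u)+o(1)\big)\kappa\Big)\sum_{i\ge1}Ee^{-(\lambda+\eta)\tau_i}.
\]
By Lemma \ref{early}, the terms of the sum are $O(i^{-1-\eta/\lambda})$, so it is finite. The exponent is at most $-c\kappa$ for small $\eta$ and large $n$, because $a>\theta-u$.
\end{proof}

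\begin{proof}[Proof of Theorem \ref{nonp}]
Take $u=3\lambda/4$ in Lemma \ref{age}. By the choice of $c_1$, it is likely that both families have height at most $c_1u\kappa=3r_n/4$ at time $u\kappa$. Hence it is likely that $v_{\max}(n)$ is within distance $1+3r_n/4\le r_n$ of $v_0$. In that case $B_n(v_{\max}(n),r_n)\subset B_n(v_0,2r_n)$.

It is also likely that $\tau_n\le2t$. Then $|B_n(v_0,2r_n)|$ is at most the number $W$ of vertices born by time $2t$ in generations at most $2r_n$ of the two families. Apply \eqref{gen} and Lemma \ref{mu}(ii) with $\theta=2r_n/t$, which tends to $0$:
\[
EW\le2(2r_n+1)\,e^{4r_n}\big(C\theta^{-1/(1-\alpha)}\big)^{2r_n}\le e^{Cr_n}\,b_n^{1/4}.
\]
Since $(\log b_n)/r_n\to\infty$, Markov's inequality gives $P(W>b_n)\le e^{-r_n}$ for large $n$.

Altogether, the event in the theorem fails with probability at most $Ce^{-C'\kappa}$. After enlarging $C>1$, this holds for every $n\ge2$. The bound is at most $\ep$ for $n$ in the stated range.
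\end{proof}

\end{document}
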